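# The Smallest Eigenvalue of Large Sample Autocovariance Matrices under Weak Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p\times p$ sample autocovariance matrix of a series of length $T$ is invertible, but little is known about the size of its inverse when $p$ is comparable to $T$. For $p/T\to c>0$, this paper proves that its smallest eigenvalue is
$$\exp\Big\{-(2+o_p(1))\sqrt{\log(1+c)\,\log T}\Big\}.$$
For the Gram matrix of a $T\times p$ random circulant matrix with $c<1$, the same formula holds with $\operatorname{artanh}c$ in place of $\log(1+c)$. For a $T\times p$ random Toeplitz matrix, the smallest eigenvalue lies between these two expressions. This determines the scale of decay left open by Onatski and Kargin (2025). The series may be non-Gaussian and dependent, and it need not be strictly stationary.

## 1 Introduction

Many time series procedures invert a matrix of estimated second moments. Given observations $X_1,\dots,X_T$ with mean zero, Yule–Walker estimation and linear prediction use the inverse of
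$$\widehat\Sigma_p=\{\widehat\sigma_{|i-j|}\}_{i,j=1,\dots,p},\qquad \widehat\sigma_j=\frac1T\sum_{i=j+1}^TX_iX_{i-j}.$$
Least squares fitting of an autoregression uses instead the Gram matrix of a rectangular Toeplitz matrix of lagged observations. In both cases the smallest eigenvalue governs the stability of the calculation. When $p$ grows slowly, these matrices are consistent in operator norm; see Berk (1974). For $p=T$, consistency of $\widehat\Sigma_p$ fails; see Wu and Pourahmadi (2009).

When $p$ is comparable to $T$, the bulk and the top of the spectrum have received most attention. Basak, Bose and Sen (2014) obtained the limiting spectral distribution of $\widehat\Sigma_T$, and Xiao and Wu (2012) showed that its largest eigenvalue has order $\log T$. Sen and Virág (2013) and Onatski (2025) found the first order asymptotics of the norm of random Toeplitz matrices.

The closest work on the bottom of the spectrum is Onatski and Kargin (2025), who studied rectangular Toeplitz and circulant matrices with i.i.d. Gaussian entries. They proved that the smallest eigenvalue of the normalized Gram matrix tends to zero. Their upper bound decays faster than any power of $\log T$ but more slowly than any power of $T$. Their lower bound is a negative power of $T$ and concerns the circulant case. To our knowledge, it has remained open where the true rate lies in this gap.

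This paper shows that the logarithm of the smallest eigenvalue has exact order $\sqrt{\log T}$ for all three matrices. In particular, the decay is never polynomial when $p/T\to c\in(0,1)$. For $\widehat\Sigma_p$ and for the circulant matrix we also find the constant. For the Toeplitz matrix we obtain explicit bounds on it, which do not coincide.

To go beyond Gaussian data we use the main idea of Zhang, Paparoditis and Politis (2021). They showed that an extreme of many second order statistics admits a Gaussian approximation without strict stationarity. Their method smooths the maximum, truncates the dependence and replaces large blocks by Gaussian ones. We apply it to an extreme eigenvalue, and then solve the resulting Gaussian problem.

**Example 1.** Let $e_i$ be i.i.d. standard normal, $\epsilon_{2i}=e_{2i}$, $\epsilon_{2i+1}=e_{2i+1}e_{2i}$, and $X_i=0.7X_{i-1}+\epsilon_i$. This series is weakly but not strictly stationary. Zhang, Paparoditis and Politis (2021) use it to show that the variance of a sample autocovariance can be far from its Gaussian value. Nevertheless, Theorem 2 gives
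$$-\log\lambda_{\min}(\widehat\Sigma_T)/\sqrt{\log T}\to_p2\sqrt{\log2},$$
exactly as for Gaussian white noise.

Section 2 states the assumptions and the Gaussian approximation. Section 3 treats $\widehat\Sigma_p$, and Section 4 treats circulant and Toeplitz matrices. Section 5 concludes. The appendices contain all proofs.

**Notation:** Limits are taken as $T\to\infty$. The letter $C$ denotes constants that do not depend on $T$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm or the cardinality, $\|\cdot\|$ for the operator norm and $\|\cdot\|_\nu$ for the $L^\nu$ norm of a random variable. Inequalities between Hermitian matrices are in the semidefinite order, and $\bar A$ is the entrywise conjugate of $A$. A vector $u\in\mathbf C^n$ is identified with the polynomial $u(z)=\sum_{r=0}^{n-1}u_rz^r$.

## 2 Weakly stationary sequences and Gaussian approximation

Let $e_i$, $i\in\mathbf Z$, be independent and let $X_i=g_i(\dots,e_{i-1},e_i)$ be real. Following Wu (2005), let $X_i(r)$ be obtained from $X_i$ by replacing $e_{i-r}$ with an independent copy. Put $\delta(r)=\sup_i\|X_i-X_i(r)\|_2$.

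**Definition 1 (Regular series).** The series is *regular* if the following conditions hold.

1. $\mathbf EX_i=0$, and $\sigma_h=\mathbf EX_iX_{i+h}$ does not depend on $i$.
2. $\sup_i\|X_i\|_\nu<\infty$ for some $\nu>2$.
3. $\sum_{r\ge s}\delta(r)\le C(1+s)^{-\alpha}$ for some $\alpha>0$.
4. $\sum_h\sigma_he^{\mathrm ih\theta}\ge c_0>0$ for all $\theta$.

**Remark 1.** Condition 3 gives $C_0:=\sum_h|\sigma_h|<\infty$, because $|\sigma_h|\le\sum_r\delta(r)\delta(r+|h|)$. Conditions 2 and 3 are weaker than the short range dependence of Zhang, Paparoditis and Politis (2021).

**Definition 2 (Lag matrices).** For $x\in\mathbf R^L$, let $M(x)$ be one of the following matrices, with columns $j=1,\dots,p$.

- *Yule–Walker case:* $L=T$ and $M(x)=T^{-1/2}\{x_{i-j+1}\}$, $i=1,\dots,T+p-1$, where $x_s=0$ for $s\notin[1,T]$.
- *Circulant case:* $L=T$ and $M(x)=T^{-1/2}\{x_{i-j+1}\}$, $i=1,\dots,T$, with indices modulo $T$.
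- *Toeplitz case:* $L=T+p-1$ and $M(x)=T^{-1/2}\{x_{p+i-j}\}$, $i=1,\dots,T$.

Let $\lambda(x)$ be the smallest eigenvalue of $M(x)^\top M(x)$.

We write $X=(X_1,\dots,X_L)^\top$, and we let $G$ be a centered Gaussian vector with the same covariance matrix $\Gamma$. In the Yule–Walker case, $M(X)^\top M(X)=\widehat\Sigma_p$. Throughout, $p/T\to c\in(0,\infty)$, with $c<1$ in the circulant and Toeplitz cases.

**Theorem 1 (Gaussian approximation).** *Suppose the series is regular. Put $\eta=\exp\{-(\log T)^{3/4}\}$ and $\Lambda(x)=-\log(\lambda(x)+\eta^2)$. There is an $\varepsilon>0$ such that, in all three cases, for large $T$ and all real $y$,*
$$\mathbf P(\Lambda(X)\le y)\le\mathbf P(\Lambda(G)\le y+2)+T^{-\varepsilon}.$$
*The same inequality holds with $X$ and $G$ interchanged.*

**Remark 2.** The proof adapts that of Theorem 1 in Zhang, Paparoditis and Politis (2021), which builds on Chernozhukov, Chetverikov and Kato (2013). The smooth maximum is now applied to the logarithms of the eigenvalues of a regularized inverse. Its derivatives are bounded in terms of operator norms, so no union bound over directions is needed.

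## 3 The smallest eigenvalue of the sample autocovariance matrix

For $u\in\mathbf C^n$, let $U_m$ be the $(m+n)\times m$ matrix of multiplication by $u$ on polynomials of degree less than $m$. Define
$$D_m(u)=\det(I+U_m^*U_m).$$
This is the Toeplitz determinant of order $m$ with symbol $1+|u|^2$. It controls the probability that the filter $u$ nearly annihilates $m$ Gaussian observations. The next two lemmas determine how small it can be when $u$ is large at one point of the unit circle.

**Lemma 1.** *For $u\in\mathbf C^n$, $|z|=1$ and integers $1\le k<m$,*
$$D_m(u)\ge|u(z)|^{2k}\Big(\frac{m-k}{m+n}\Big)^{k^2}.$$

**Lemma 2.** *Fix $0<\beta<c$ and $\tau>0$, and put $t=\tau\sqrt{\log T}$.*

*(i) For large $T$ there is a $v\in\mathbf C^p$ with*
$$|v(1)|\ge t^{-C}e^t,\qquad |v(e^{2\pi\mathrm ix/T})|\le e^t(1+|x|)^{-2}\quad\text{for }|x|\le T/2, \tag{1}$$
*and $\log D_T(v)\le t^2/\log(1+\beta)+1$.*

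*(ii) If $c<1$, there is also a $v\in\mathbf C^p$ satisfying (1) and*
$$\sum_{l=1}^T\log\big(1+|v(e^{2\pi\mathrm il/T})|^2\big)\le\frac{t^2}{\operatorname{artanh}\beta}+Ct .$$

**Theorem 2.** *Suppose the series is regular and $p/T\to c\in(0,\infty)$. Then*
$$\frac{-\log\lambda_{\min}(\widehat\Sigma_p)}{\sqrt{\log T}}\to_p2\sqrt{\log(1+c)}.$$

**Remark 3.** The proof shows how the constant arises. At a typical frequency, an eigenvalue of size $e^{-2t}$ is produced with probability about $\exp\{-t^2/\log(1+c)\}$, and there are about $T$ frequencies. The limit depends neither on the spectral density nor on higher moments.

## 4 Rectangular circulant and Toeplitz matrices

The same two lemmas apply to the matrices of Onatski and Kargin (2025). Recall that $\operatorname{artanh}c=\frac12\log\frac{1+c}{1-c}$.

**Theorem 3.** *Suppose the series is regular and $p/T\to c\in(0,1)$.*

*(i) In the circulant case,*
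$$\frac{-\log\lambda(X)}{\sqrt{\log T}}\to_p2\sqrt{\operatorname{artanh}c}.$$

*(ii) In the Toeplitz case, for every $\varepsilon>0$,*
$$\mathbf P\Big(2\sqrt{\log(1+c)}-\varepsilon\le\frac{-\log\lambda(X)}{\sqrt{\log T}}\le2\sqrt{\operatorname{artanh}c}+\varepsilon\Big)\to1 .$$

**Remark 4.** The ratio of the two constants in (ii) tends to one as $c\to0$. At $c=1/2$ they are $1.27$ and $1.48$, to two decimals.

**Remark 5.** Embedding in a circulant matrix is a standard device; see Sen and Virág (2013). Bounding $\lambda$ from above by a polynomial concentrated near one frequency goes back to Onatski and Kargin (2025). The construction of a polynomial by dividing a measure into pieces of unit mass comes from weighted approximation; see Saff and Totik (1997). The new ingredients are the optimal polynomials of Lemma 2, the matching inequality of Lemma 1 and the counting argument of Appendix D.

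## 5 Conclusions

When the number of lags is proportional to the sample size, the three matrices considered here have smallest eigenvalues that decay exponentially in $\sqrt{\log T}$. Weak stationarity, mild dependence and moment conditions, and a positive spectral density suffice. The constant is exact for the sample autocovariance matrix and the circulant matrix. In the Toeplitz case we have determined the order of $\log\lambda$, but we have not proved that $\log\lambda/\sqrt{\log T}$ converges.

## A Appendix: Preliminary results

Put $N=T$ in the circulant case and $N=2(T+p)$ otherwise. For $l\in\mathbf Z_N$, let $|l|$ be the cyclic distance to $0$. An *arc* is a set of consecutive residues.

We place $x\in\mathbf R^L$ on positions $1,\dots,L$ and $u\in\mathbf C^n$ on positions $0,\dots,n-1$, with zeros elsewhere. The length $n$ will be $p$ or $p+2\lceil\delta T\rceil$ for a small fixed $\delta>0$. Define
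$$f_l=N^{-1/2}(e^{-2\pi\mathrm ils/N})_{s\in\mathbf Z_N},\qquad \hat u(l)=u(e^{2\pi\mathrm il/N}),\qquad \zeta_l(x)=f_l^*x .$$
Let $\phi_l$ be the restriction of $f_l$ to $1,\dots,L$. Cyclic convolution with $u$ is the normal matrix $\mathcal C_u=\sum_l\hat u(l)f_lf_l^*$. Since $\sqrt T M(x)$ is a submatrix of the circulant generated by $x$,
$$\|M(x)\|\le C\max_l|\zeta_l(x)|,\qquad \|M(x)\|\le T^{-1/2}\sum_i|x_i|. \tag{A.1}$$

In the Toeplitz case, let $\Pi_n$ be the projection onto positions $n,\dots,L$. In the other cases, let $\Pi_n=I$. Define the quadratic form $Q$ and the Hermitian matrix $A_u$ by
$$Q(u,x)=|\Pi_n\mathcal C_ux|^2=x^*A_ux .$$
Then
$$\lambda(x)=\min_{0\ne v\in\mathbf C^p}\frac{Q(v,x)}{T|v|^2},\qquad 0\le A_u\le\sum_l|\hat u(l)|^2\phi_l\phi_l^* .$$
The last inequality is an equality in the Yule–Walker and circulant cases.

Let $\Delta_u(S)$ be the principal minor of $I+\mathcal C_u^*\mathcal C_u$ on $S\subset\mathbf Z_N$. It increases with $S$, and it equals $D_m(u)$ on an arc of length $m\le N-n$. Hence
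$$\det(I+A_u)=\begin{cases}D_T(u)&\text{in the Yule–Walker case},\\ \Delta_u(\mathbf Z_N)=\prod_l(1+|\hat u(l)|^2)&\text{in the circulant case},\\ D_{L-n+1}(u)&\text{in the Toeplitz case}.\end{cases} \tag{A.2}$$
In the last case we used $\det(I+B^*B)=\det(I+BB^*)$ and the fact that rows $n,\dots,L$ of $\mathcal C_u$ are supported on $1,\dots,L$.

**Lemma A.1.** *For positive semidefinite $A$ and $B$,*
$$1-\operatorname{tr}AB\le\frac{\det(I+A+B)}{\det(I+A)\det(I+B)}\le1 .$$
*In particular, $\det(I+A+B)\le e^{\operatorname{tr}B}\det(I+A)$.*

*Proof.* The ratio is $\det(I-A'B')$, where $A'=(I+A)^{-1}A$ and $B'=B(I+B)^{-1}$. The eigenvalues of $A'B'$ lie in $[0,1)$, and their sum is at most $\operatorname{tr}AB$. ∎

**Lemma A.2.** *Let $u\in\mathbf C^n$.*

*(i) If $2m+n\le N$, then $\Delta_u(\mathbf Z_N)\ge D_m(u)^2$.*

*(ii) If $S_1,S_2$ are arcs with $|S_1|=N-n$ and $2m+n\le|S_2|\le N-n$, then*
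$$\Delta_u(S_1)\Delta_u(S_2)\ge\Delta_u(\mathbf Z_N)D_m(u)^2 .$$

*Proof.* (i) Split the columns of $\mathcal C_u$ after the first $m$, and the rows after the first $m+n$. This gives $\mathcal C_u=\begin{pmatrix}U_m&Y\\0&R\end{pmatrix}$. Taking a Schur complement,
$$\Delta_u(\mathbf Z_N)=D_m(u)\det\big(I+R^*R+Y^*(I+U_mU_m^*)^{-1}Y\big)\ge D_m(u)\det(I+RR^*).$$
The last determinant is $\Delta_u$ on an arc of length $N-m-n\ge m$.

(ii) Minors of a circulant are invariant under shifts, so we may put the complement of $S_1$ in the middle of $S_2$. Then $S_1\cup S_2=\mathbf Z_N$. The set $S_1\cap S_2$ consists of two arcs of length at least $m$, separated on both sides by at least $n$ positions. The matrix $\mathcal C_u^*\mathcal C_u$ vanishes between these arcs, so $\Delta_u(S_1\cap S_2)\ge D_m(u)^2$. Now apply Koteljanskii's inequality for positive definite matrices (Horn and Johnson, 2013, Section 7.8):
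$$\Delta_u(S_1)\Delta_u(S_2)\ge\Delta_u(S_1\cup S_2)\Delta_u(S_1\cap S_2).\qquad∎$$

We also need three Gaussian facts. For Hermitian $A\ge0$,
$$\mathbf Ee^{-G^*AG}=\det\big(I+\Gamma^{1/2}(A+\bar A)\Gamma^{1/2}\big)^{-1/2}. \tag{A.3}$$
Since $c_0I\le\Gamma\le C_0I$, Markov's inequality gives
$$\mathbf P(G^*AG\le y)\le e^{y/c_0}\det(I+A+\bar A)^{-1/2}. \tag{A.4}$$
Finally, summing a geometric series along each diagonal of $\Gamma$ gives $|\phi_l^*\Gamma\phi_{l'}|\le C_0/(1+|l-l'|)$. Thus, if $0\le A\le\sum a_l\phi_l\phi_l^*$ and $0\le B\le\sum b_l\phi_l\phi_l^*$ with $a_l,b_l\ge0$, then
$$\operatorname{tr}(\Gamma A\Gamma B)\le C\sum_{l,l'}\frac{a_lb_{l'}}{(1+|l-l'|)^2}. \tag{A.5}$$
This also holds with $I$ in place of $\Gamma$. Note that $\bar\phi_l=\phi_{-l}$.

## B Proof of the result of Section 2

*Proof of Theorem 1.* We may assume $\nu\le3$.

**Step 1: smoothing.** Put $q=\lceil\log p\rceil$ and
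$$F(M)=q^{-1}\log\operatorname{tr}R^q,\qquad R=(M^\top M+\eta^2I)^{-1}.$$
Then $\Lambda(x)\le F(M(x))\le\Lambda(x)+1$.

Let $B$ be a real matrix and let $z$ be complex with $|z|\,\|B\|\le\eta/(20q)$. Since $\|MR^{1/2}\|\le1$ and $\|R^{1/2}\|\le1/\eta$,
$$(M+zB)^\top(M+zB)+\eta^2I=R^{-1/2}(I+E)R^{-1/2},\qquad\|E\|\le\frac1{9q}.$$
Write $(I+E)^{-1}=I+E'$, where $\|E'\|\le1/(8q)$. Expanding the power and using Hölder's inequality for Schatten norms,
$$\big|\operatorname{tr}\{R(I+E')\}^q-\operatorname{tr}R^q\big|\le(e^{1/8}-1)\operatorname{tr}R^q .$$
So $F(M+zB)-F(M)$ extends analytically to this disc and is bounded there by $1$.

Choose a smooth $h$ with $\mathbf 1_{(-\infty,y+1]}\le h\le\mathbf 1_{(-\infty,y+2]}$ whose first three derivatives are bounded uniformly in $y$. Put $H=h\circ F$. Cauchy's estimates give, for every $M$,
$$|\partial_B^rH(M)|\le C(q\|B\|/\eta)^r,\qquad r=1,2,3. \tag{B.1}$$
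It suffices to show that $\mathbf EH(M(X))-\mathbf EH(M(G))=O(T^{-2\varepsilon})$ for some $\varepsilon>0$. Note that $q/\eta=T^{o(1)}$.

**Step 2: truncation.** Put $\mu=(\nu-2)/(8\nu-8)$, $s=\lceil T^\mu\rceil$ and $\ell=\lceil T^{2\mu}\rceil$. Divide $1,\dots,L$ into alternating big blocks of length $\ell$ and small blocks of length $s$. Let $\mathcal F_{i,r}=\sigma(e_{i-r},\dots,e_i)$, with $\mathcal F_{i,-1}$ trivial. Put $X_i'=\mathbf E(X_i\mid\mathcal F_{i,s})$ on big blocks and $X'_i=0$ on small blocks.

We have $X_i=\sum_{r\ge0}d_{i,r}$, where
$$d_{i,r}=\mathbf E(X_i\mid\mathcal F_{i,r})-\mathbf E(X_i\mid\mathcal F_{i,r-1}),\qquad\|d_{i,r}\|_2\le\delta(r).$$
For fixed $r$, these are martingale differences as $i$ decreases.

Martingale differences $\xi_i$ with values in $\ell^a$, $a\ge2$, satisfy $\mathbf E|\sum\xi_i|_a^2\le(a-1)\sum\mathbf E|\xi_i|_a^2$ (Pinelis, 1994). Apply this for each $r$, with $a=\log(2N)$, to the real and imaginary parts of the Fourier coefficients. Summing over $r$ gives
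$$\Big\|\max_l|\zeta_l(X-X')|\Big\|_2\le C\sqrt{\log T}\,\big(s^{-\alpha}+\sqrt{s/\ell}\big).$$

Take $(G,G')$ jointly Gaussian with the covariance of $(X,X')$. Each $\zeta_l(G-G')$ has the same second moments as $\zeta_l(X-X')$. The Gaussian maximal inequality therefore gives the same bound for $G-G'$, with another factor $C\sqrt{\log T}$. By (A.1) and (B.1), replacing $X$ by $X'$ and $G$ by $G'$ changes the expectations by at most $T^{o(1)}(T^{-\alpha\mu}+T^{-\mu/2})$.

**Step 3: replacement.** The big blocks of $X'$ are independent, as are those of $G'$, and their first two moments match. Taking $G'$ independent of $X'$, replace them one at a time.

Let $B$ be the matrix $M(\cdot)$ of a single block. By (A.1), $\mathbf E\|B\|^\nu\le C(\ell/\sqrt T)^\nu$. The Taylor terms of orders at most two cancel in expectation. By (B.1), the remainder is at most $C\min(a^2,a^3)\le Ca^\nu$, where $a=q\|B\|/\eta$. The total error is at most
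$$T^{o(1)}\,T^{1-\nu/2}\ell^{\nu-1}=T^{-(\nu-2)/4+o(1)}.\qquad∎$$

## C Proofs of the lemmas of Section 3

*Proof of Lemma 1.* By rotation, assume $z=1$. Let $E_m$ be the $k\times m$ matrix $\{s^a\}$, with $0\le a<k$ and $0\le s<m$. It sends a polynomial $y$ to the values of $(z\,d/dz)^ay$ at $1$. Leibniz's rule gives
$$E_{m+n}U_m=\mathcal LE_m,$$
where $\mathcal L$ is triangular with all diagonal entries equal to $u(1)$.

Put $H(m)=\det E_mE_m^*$. By eigenvalue interlacing,
$$|u(1)|^{2k}H(m)=\det\big(E_{m+n}U_mU_m^*E_{m+n}^*\big)\le H(m+n)\,D_m(u),$$
because $D_m(u)$ is at least the product of the $k$ largest eigenvalues of $U_mU_m^*$.

The determinant $H(m)$ is the product of the squared norms of the first $k$ monic orthogonal polynomials on $\{0,\dots,m-1\}$. By Szegő (1975, Section 2.8),
$$H(m)=\prod_{r=0}^{k-1}\frac{(r!)^4}{(2r)!\,(2r+1)!}\prod_{i=-r}^r(m+i).$$
Thus $H(m)/H(m+n)$ is a product of $k^2$ factors, each at least $(m-k)/(m+n)$. ∎

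*Proof of Lemma 2.* Take $(a,b)=(1,1+\beta)$ for (i), and $(a,b)=(\frac{1-\beta}2,\frac{1+\beta}2)$ for (ii). In both cases $b-a=\beta$. Put $k=t/\log(b/a)$.

**Step 1: a profile and a density of zeros.** Define
$$\psi(x)=\int_a^b\sqrt{(k^2-\pi^2s^2x^2)_+}\,\frac{ds}s,\qquad \rho_s(x)=\sqrt{\Big(s^2-\frac{k^2}{\pi^2x^2}\Big)_+},$$
and put $\rho=\rho_b-\rho_a$ and $\chi=\rho-\beta$.

The function $\psi$ is even and nonincreasing in $|x|$. It is supported on $|x|\le k/(\pi a)$, and $\psi(0)=t$. We have $0\le\rho\le\sqrt{b^2-a^2}$, so $\rho<1$ in case (ii). Off the support of $\psi$ we have $\chi\ge0$.

In the upper half-plane, using principal square roots, put
$$\Theta(z)=\frac{\sqrt{k^2-\pi^2b^2z^2}-\sqrt{k^2-\pi^2a^2z^2}}z+\mathrm i\pi\beta .$$
This is a bounded analytic function of $z/k$, and it is $O(k^2/|z|^2)$ at infinity. Its boundary values are $\psi'-\mathrm i\pi\chi$. Hence $\Theta(z)=\int\chi(y)(z-y)^{-1}dy$, and the decay of $\Theta$ gives $\int\chi=0$. It follows that
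$$\Psi(z)=\int\log|z-y|\,\chi(y)\,dy$$
is Lipschitz on the closed half-plane, uniformly in $k$, and equals $\psi$ on $\mathbf R$. In particular, with $\tilde\psi(\xi)=\int\psi(x)e^{-2\pi\mathrm i\xi x}dx$,
$$\tilde\chi(\xi)=-2|\xi|\,\tilde\psi(\xi). \tag{C.1}$$

Integrating the semicircles gives $\int\psi=\frac{k^2}2(\frac1a-\frac1b)$. On the support of $\psi$ we have $\rho=\rho_b$. The identity
$$\int_{x_1}^{x_2}\frac{\sqrt{(x_2^2-x^2)(x^2-x_1^2)}}x\,dx=\frac\pi4(x_2-x_1)^2$$
then gives
$$\int\psi\rho=\frac{k^2b}2\int_a^b\Big(\frac1s-\frac1b\Big)^2ds=\frac{k^2}2\Big(\frac ba-\frac ab\Big)-k^2\log\frac ba .$$
Therefore
$$\int\psi\,(a+b-\rho)=\frac{t^2}{\log(b/a)}. \tag{C.2}$$

**Step 2: an entire function.** Let $R(y)=\int_0^y\rho$. Since $\int_0^\infty\chi=0$, we have $|R(y)-\beta y|\le C\min(y,k^2/y)$. Define
$$x_i=\lceil R^{-1}(i-\tfrac12)\rceil\quad(1\le i\le k^3),\qquad x_i=(i-\tfrac12)/\beta\quad(i>k^3),$$
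and $P(z)=\prod_i(1-z^2/x_i^2)$. This function is $\cos(\pi\beta z)$ times a rational function, and it is entire of exponential type $\pi\beta$. In case (ii), its zeros in the support of $\psi$ are distinct integers, because $\rho<1$.

Let $n(y)$ and $n_0(y)$ count the zeros in $(0,y]$ of $P$ and of $\cos(\pi\beta z)$. Since $|R(x_i)-i|\le C$, we have $|n-R|\le C$. Also $n=n_0$ beyond $Ck^3$, and both vanish near $0$. So the function $\omega(y)=n(y)-R(y)-n_0(y)+\beta y$ satisfies
$$|\omega(y)|\le C\min(y,1,k^3/y).$$
For $z=x+\mathrm i$,
$$\log|P(z)|=\log|\cos\pi\beta z|+\Psi(z)-t+\int_0^\infty\log|1-z^2/y^2|\,d\omega(y).$$
After integration by parts, the last term is bounded in absolute value by
$$\int_0^\infty|\omega(y)|\Big(\frac1{|y-z|}+\frac1{|y+z|}+\frac2y\Big)dy\le C\log k,$$
uniformly in $x$. Since all zeros of $P$ are real, $|P(x)|\le|P(x+\mathrm i)|$. We obtain
$$e^t|P(x)|\le t^Ce^{\psi(x)}\qquad(x\in\mathbf R).$$

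**Step 3: a polynomial.** Fix $\delta>0$ with $\beta+2\delta<c$, and put
$$\Phi(x)=t^{-C_1}e^tP(x)\Big(\frac{\sin\pi\delta x}{\pi\delta x}\Big)^2 .$$
For a large constant $C_1$, we have $|\Phi(x)|\le t^{-1}e^{\psi(x)}(1+|x|)^{-2}$.

By the Paley–Wiener theorem and Poisson summation, $\sum_{j\in\mathbf Z}\Phi(x+jT)$ is a trigonometric polynomial in $2\pi x/T$. Its frequencies lie among at most $(\beta+2\delta)T+1\le p$ consecutive integers. Its modulus is therefore $|v(e^{2\pi\mathrm ix/T})|$ for some $v\in\mathbf C^p$.

For $|x|\le T/2$, the terms with $j\ne0$ contribute at most $Ct^{-1}T^{-2}$. This proves (1). More precisely, with $g(x)=(1+|x|)^{-4}$,
$$|v(e^{2\pi\mathrm ix/T})|^2\le e^{2\psi(x)}g(x),\qquad |v(e^{2\pi\mathrm ix/T})|^2\le g(x)\ \text{ if }P(x)=0. \tag{C.3}$$

**Step 4: the determinants.** For (i), (C.3) gives $1+|v|^2\le e^{2\psi}+g$. The Toeplitz matrix of order $T$ with symbol $g$ has trace at most $\int g\le1$. By Lemma A.1, $\log D_T(v)$ exceeds the log-determinant for the symbol $e^{2\psi}$ by at most $1$.

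We use the following form of the strong Szegő theorem (Simon, 2005, Chapters 2 and 6). If $V$ is real and Lipschitz on the circle, with Fourier coefficients $V_l$, then the Toeplitz determinant of order $T$ with symbol $e^V$ is at most
$$\exp\Big(TV_0+\sum_{l\ge1}l|V_l|^2\Big).$$
Indeed, its ratio to $e^{TV_0}$ is nondecreasing in $T$, and the theorem identifies the limit.

For $V=2\psi$ we have $TV_0=2\int\psi$. By (C.1) and Parseval's identity,
$$\sum_{l\ge1}l|V_l|^2=-\int\psi(x)\sum_{j\in\mathbf Z}\chi(x+jT)\,dx\le-\int\psi\chi .$$
Since $2-\chi=a+b-\rho$, assertion (i) follows from (C.2).

For (ii), (C.3) bounds the sum in the lemma by
$$C+2\sum_{l\in\mathbf Z}\psi(l)-4\sum_i\psi(x_i).$$
The monotonicity of $\psi$ and the bound $|n-R|\le C$ show that this equals $2\int\psi(1-\rho)+O(t)$. Now $a+b=1$ and $\log(b/a)=2\operatorname{artanh}\beta$, so (C.2) proves (ii). ∎

## D Proofs of Theorems 2 and 3

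Define $(\gamma_-,\gamma_+)$ as follows. Both equal $\log(1+c)$ in the Yule–Walker case, and both equal $\operatorname{artanh}c$ in the circulant case. In the Toeplitz case, $\gamma_-=\log(1+c)$ and $\gamma_+=\operatorname{artanh}c$. For $t=\tau\sqrt{\log T}$ with $\tau>0$ fixed, we prove
$$\mathbf P\big(\lambda(G)\le t^Ce^{-2t}\big)\to1\quad\text{if }\tau^2<\gamma_-, \tag{D.1}$$
$$\mathbf P\big(\lambda(G)\le e^{-2t}\big)\to0\quad\text{if }\tau^2>\gamma_+. \tag{D.2}$$
Since $\eta=o(e^{-Ct})$ for every $C$, Theorem 1 transfers the resulting bounds on $-\log\lambda/\sqrt{\log T}$ from $G$ to $X$. This gives both theorems.

*Proof of (D.1).* Take $v$ from Lemma 2(ii) in the circulant case and from Lemma 2(i) otherwise. If $\beta$ is close enough to $c$, then (A.2) gives
$$\det(I+A_v)\le T^{1-\varepsilon}$$
for some $\varepsilon>0$ and all large $T$.

Let $\mathcal J$ be the set of multiples of $\lceil e^{5t}\rceil$ in $[N/8,3N/8]$, so that $|\mathcal J|=T^{1-o(1)}$. Put $v_j(z)=v(e^{-2\pi\mathrm ij/N}z)$ and $A_j=A_{v_j}$. This rotation leaves the determinants in (A.2) unchanged. Define
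$$Z=\sum_{j\in\mathcal J}e^{-Q(v_j,G)/C_0},\qquad B_j=C_0^{-1}\Gamma^{1/2}(A_j+\bar A_j)\Gamma^{1/2}.$$
By (A.3) and Lemma A.1, the $j$th term has expectation
$$\det(I+B_j)^{-1/2}\ge\det(I+A_j+\bar A_j)^{-1/2}\ge\det(I+A_v)^{-1}.$$
Hence $\mathbf EZ\to\infty$.

By (1), $|\hat v_j(l)|^2\le Ce^{2t}(1+|l-j|)^{-4}$. For distinct $j,j'\in\mathcal J$, the points $\pm j$ are at distance at least $e^{5t}$ from $\pm j'$. Thus (A.5) gives $\operatorname{tr}B_jB_{j'}\le Ce^{-6t}$. Applying (A.3) and Lemma A.1 to each pair,
$$\mathbf EZ^2\le\mathbf EZ+(1+o(1))(\mathbf EZ)^2 .$$
So $Z\ge1$ with probability tending to one. On that event, $Q(v_j,G)\le C_0\log N$ for some $j$. Finally, $T|v_j|^2\ge(T/p)|v(1)|^2\ge t^{-C}e^{2t}$, which proves (D.1). ∎

*Proof of (D.2).* Fix a small $\delta>0$. Put
$$d=\lceil\delta T\rceil,\qquad n=p+2d,\qquad K=\lceil t^{3/2}\rceil .$$
Call $j\in\mathbf Z_N$ *exceptional* if the cyclic distance from $j$ to $-j$ is at most $e^{5t}$. There are $O(e^{5t})$ such indices.

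For nonexceptional $j$, let $J=\{l:|l-j|\le K\}$ and $\kappa=1$. For exceptional $j$, let $J$ be the union of this set and its negative, and put $\kappa=1/2$. Let $\mathcal U_j$ consist of all $u\in\mathbf C^n$, required to be real when $j$ is exceptional, such that
$$|\hat u(j)|\ge e^t,\qquad\max_l|\hat u(l)|\le te^t,\qquad\sum_{l\notin J}|\hat u(l)|^2\le e^{-50t}.$$

**Step 1: localization in frequency.** We claim that $\lambda(x)\le e^{-2t}$ implies $Q(u,x)\le C$ for some $j$ and some $u\in\mathcal U_j$.

Let $v$ attain $\lambda(x)$, and put $y=\Pi_p\mathcal C_vx$. Then
$$e^{2t}|y|^2\le N|v|^2=\sum_j|\hat v(j)|^2 .$$
Let $h(z)=d^{-1}\sum_{r<d}z^r$ and $h_j(z)=h(e^{-2\pi\mathrm ij/N}z)$. For every $l$ we have $\sum_j|\hat h_j(l)|^2=N/d$. Averaging over $j$ therefore produces an index with $\hat v(j)\ne0$ and
$$e^{2t}|\mathcal C_{h_j}y|^2+\sum_l|\hat v(l)\hat h_j(l)|^2\le\frac{2N}d|\hat v(j)|^2. \tag{D.3}$$

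Let $g(z)=(d_1^{-1}\sum_{r<d_1}z^r)^{\lceil t\rceil}$, where $d_1=\lfloor d/\lceil t\rceil\rfloor$, and rotate it in the same way to obtain $g_j$. Its degree is less than $d$, and
$$|\hat g(l)|\le\min(1,Ct/|l|)^{\lceil t\rceil}.$$
Put $u=e^t\,v\,h_j\,g_j/\hat v(j)\in\mathbf C^n$. Then $\hat u(j)=e^t$, and (D.3) gives $|\hat u(l)|\le Ce^t|\hat g(l-j)|$. Consequently,
$$\sum_{|l-j|>K}|\hat u(l)|^2\le\exp\{-t\log t+O(t)\}.$$

The coordinates of $\mathcal C_ux$ retained by $\Pi_n$ involve only those coordinates of $\mathcal C_vx$ retained by $\Pi_p$. Hence
$$Q(u,x)\le e^{2t}|\mathcal C_{h_j}y|^2/|\hat v(j)|^2\le C.$$
If $j$ is exceptional, replace $u$ by twice the real part or twice the imaginary part of its coefficient vector. At least one choice keeps $|\hat u(j)|\ge e^t$. Since $x$ is real, $Q$ grows by at most a factor of four. This proves the claim.

**Step 2: classes.** For $u\in\mathcal U_j$ and $l\in J$, let $w_l$ be the smallest element of $\{1,e,e^2,\dots\}$ with $w_l\ge|\hat u(l)|^2$. Then
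$$|\hat u(l)|^2\le w_l\le1+e|\hat u(l)|^2 .$$
This divides $\mathcal U_j$ into at most $(3t)^{|J|}=e^{o(t^2)}$ classes $\mathcal U_{j,w}$. Let $\mathcal E_{j,w}$ be the event that $Q(u,G)\le C$ for some $u\in\mathcal U_{j,w}$, and that
$$\max_l|\zeta_l(G)|\le Ct .$$
The second requirement is common to all classes. For large $C$, it holds with probability tending to one.

Let $A$ be either $A_u$ with $u\in\mathcal U_j$, or $A_w:=\sum_{l\in J}(w_l-1)\phi_l\phi_l^*$. If $j$ is nonexceptional, then $J$ and $-J$ are at distance at least $e^{5t}-2K$, and (A.5) gives $\operatorname{tr}A\bar A=o(1)$. For every $j$, we have $\det(I+A+\bar A)\ge\det(I+A)$. Thus (A.4) and Lemma A.1 yield
$$\mathbf P(G^*AG\le C)\le C'\det(I+A)^{-\kappa}. \tag{D.4}$$

We show next that, uniformly over nonempty classes,
$$\mathbf P(\mathcal E_{j,w})\le e^{o(t^2)}\sup_{u\in\mathcal U_j}D_m(u)^{-r\kappa}, \tag{D.5}$$
where
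$$(r,m)=\begin{cases}(1,\ T)&\text{in the Yule–Walker case},\\ (2,\ \lfloor(T-n)/2\rfloor)&\text{in the circulant case},\\ (2,\ \lfloor(T-2d-n)/2\rfloor)&\text{in the Toeplitz case}.\end{cases}$$

**Step 3: the Yule–Walker and circulant cases.** Here $Q(u,G)=\sum_l|\hat u(l)|^2|\zeta_l(G)|^2$. Hence $\mathcal E_{j,w}$ implies the single inequality $G^*A_wG\le eC$.

For any $u$ in the class, $A_u\le A_w+B$ for a matrix $B\ge0$ with $\operatorname{tr}B\le|J|+1$. Lemma A.1 gives
$$\det(I+A_w)\ge e^{-|J|-1}\det(I+A_u).$$
Now (D.5) follows from (D.4), (A.2) and Lemma A.2(i).

**Step 4: the Toeplitz case.** Choose a maximal subset $\mathcal N\subset\mathcal U_{j,w}$ for which the vectors $\hat u|_J$ are at mutual distances at least $1/t$. Every member $u$ of the class then has some $u'\in\mathcal N$ with $|\hat u-\hat u'|\le2/t$. On $\mathcal E_{j,w}$,
$$|\mathcal C_{u-u'}G|\le(2/t)\max_l|\zeta_l(G)|\le C.$$
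So this event implies $Q(u',G)\le C'$ for some $u'\in\mathcal N$.

To bound $|\mathcal N|$, let $S_1$ be the complement of $\{0,\dots,n-1\}$ in $\mathbf Z_N$. Let $\Omega$ be the coordinate projection onto $S_1$, expressed in the basis $(f_l)$. Then $\Omega\hat u=0$ for all $u\in\mathbf C^n$. Put $W=\operatorname{diag}(w_l)_{l\in J}$.

Suppose $y\in\mathbf C^J$ is within distance $1$ of $\hat u|_J$ for some $u$ in the class. Extending $y$ by zero, we have $|\Omega y|\le2$. Also $y^*W^{-1}y\le2|J|+2$. The disjoint balls of radius $1/(2t)$ around the vectors $\hat u|_J$, $u\in\mathcal N$, therefore lie in the ellipsoid
$$y^*(\Omega_{JJ}+W^{-1})y\le2|J|+6 .$$
Comparing volumes gives
$$|\mathcal N|\le e^{o(t^2)}\det(\Omega_{JJ}+W^{-1})^{-\kappa}.$$
For exceptional $j$, the comparison takes place in the real subspace $\{y:y_{-l}=\bar y_l\}$. The matrix preserves this subspace and has the same eigenvalues on it, which accounts for $\kappa=1/2$.

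Extend $W$ by zeros to an $N\times N$ matrix $W_0$. For every $u$ in the class, Lemma A.1 and Step 2 give
$$\det(\Omega_{JJ}+W^{-1})=\frac{\det(I+\Omega W_0\Omega)}{\det W}\ge e^{-|J|-1}\frac{\Delta_u(S_1)}{\Delta_u(\mathbf Z_N)} .$$
Let $S_2$ be an arc of length $L-n+1=T-2d$. Summing (D.4) over $\mathcal N$ and using (A.2),
$$\mathbf P(\mathcal E_{j,w})\le e^{o(t^2)}\max_{u\in\mathcal N}\Big(\frac{\Delta_u(\mathbf Z_N)}{\Delta_u(S_1)\Delta_u(S_2)}\Big)^{\kappa}.$$
Lemma A.2(ii) now proves (D.5).

**Step 5: conclusion.** Put $\gamma_\delta=r^{-1}\lim_{T\to\infty}\log(1+n/m)$. In all three cases, $\gamma_\delta\to\gamma_+$ as $\delta\to0$. Choose $\delta$ so that $\gamma_\delta<\tau^2$.

Apply Lemma 1 at $z=e^{2\pi\mathrm ij/N}$ with $k=\lfloor t/(r\gamma_\delta)\rfloor$. Uniformly over $j$ and $u\in\mathcal U_j$,
$$r\log D_m(u)\ge r\Big(2kt-k^2\log\frac{m+n}{m-k}\Big)=\frac{t^2}{\gamma_\delta}-o(t^2).$$
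Summing (D.5) over all indices and classes, and using Step 1,
$$\mathbf P\big(\lambda(G)\le e^{-2t}\big)\le o(1)+Ne^{-t^2/\gamma_\delta+o(t^2)}+Ce^{5t}e^{-t^2/(2\gamma_\delta)+o(t^2)} .$$
Since $t^2=\tau^2\log T$ and $N=O(T)$, the right side tends to zero. This proves (D.2), and with it Theorems 2 and 3. ∎
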